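\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assu}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{\Large A Short Proof of the Auto-Regressive Approximation\\ of Non-stationary Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ding and Zhou showed that a short-memory time series with a uniformly positive definite covariance matrix is close to a time-varying auto-regressive process of slowly growing order. We give a short, self-contained proof. Its main step is to conjugate the covariance matrix by one diagonal matrix, whose entries are a power of the ratio of the distances to two indices. This changes the matrix very little in Frobenius norm, and the decay of the prediction coefficients can be read off at once. If the covariances decay like $j^{-\tau}$ with $\tau>1$, then so do the coefficients. This rate is optimal and improves the original one. We also find the exact moment condition under which the original bound on the maximal approximation error holds.
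\end{abstract}

\section{Introduction}

Forecasting with a long auto-regression makes sense only if the remote past receives little weight in the best linear predictor. For stationary series this is guaranteed by the inequality of \cite{Baxter}. The main theorem of \cite{DZ19} removes stationarity: under short-range dependence and a uniform lower bound on the covariance matrix, the prediction coefficients decay polynomially, and they hardly change when only $b$ lags are used (their Theorem 2.5). As a consequence, the series is close to an auto-regressive (AR) process of order $b$ (their Proposition 2.6 and Theorem 2.7). The difficulty is to pass from the decay of a covariance matrix $\Gamma$ to the decay of $\Gamma^{-1}$ when no Toeplitz structure is available.

This note has two aims. The first is to prove these results by a direct computation. To bound the $(l,m)$ entry of $\Gamma^{-1}$ when the covariances decay with exponent $\tau$, we take the diagonal matrix $W$ with entries
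\begin{equation}\label{eq_weight}
w_k=\left(\frac{L+|k-m|}{L+|k-l|}\right)^{\tau/2}.
\end{equation}
For a large constant $L$, the matrix $W\Gamma W^{-1}$ is close to $\Gamma$, so its inverse is bounded. The $(l,m)$ entry of that inverse is $(1+|l-m|/L)^{\tau}(\Gamma^{-1})_{lm}$. This gives the decay of the coefficients, and the other assertions then follow from two linear identities.

The second aim is to settle a point in the original statement. Theorem 2.7 of \cite{DZ19} bounds the maximum of the approximation error over all times. The later version \citep{DZ23} bounds the error in $\mathcal L^2$, uniformly in time. We prove the later form in general. The earlier form is false when the series has few moments, and we prove it for exactly those parameters for which it is true.

Three methods for the decay of $\Gamma^{-1}$ are relevant here. The proofs of \cite{DZ19,DZ23} replace $\Gamma$ by a banded matrix whose width depends on the lag. They apply the theorem of \cite{DMS}, which rests on polynomial approximation of $1/x$, and then remove the banding by a perturbation argument. \cite{KSR} use the same tool for multivariate series. At least one power of the lag is lost in this way.

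The second method is the theorem of \cite{Jaffard}, which loses nothing; see \cite{Sun} for an elementary proof and \cite{GK} for uniform constants. The short proofs of that theorem establish an interpolation inequality for matrix products, iterate it to control all powers of a matrix, and sum the resulting series. Our Lemma \ref{lem_inverse} is the positive definite case of Jaffard's theorem, so its statement is not new. We prove it from scratch.

The third method, and the closest to ours, is conjugation by a weight, which is due to \cite{CT}. \cite{DQW} apply exponential weights to the AR approximation under exponentially decaying dependence, and leave polynomial dependence aside. For operators that decay faster than every power, \citet[Proposition 3.4]{Bols} uses a weight of the form $(L+|k-m|)^N$ together with the Schur test. With real $N$, that argument would give every exponent $N<\tau-1$ in our setting. What we add is the second centre in \eqref{eq_weight} and the use of the Frobenius norm. With these, a single conjugation gives the full exponent $\tau$. We do not know an earlier proof of this kind.

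Section \ref{sec_results} states the results, Section \ref{sec_lemmas} contains two lemmas, and Section \ref{sec_proofs} completes the proof. Section \ref{sec_max} treats the maximal error and is not needed elsewhere.

\section{AR approximations for general non-stationary time series}\label{sec_results}

We write $|\cdot|$ for the Euclidean norm and $\|x\|_q=(\E|x|^q)^{1/q}$. For a matrix, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_\infty$ are the operator norm, the Frobenius norm and the largest absolute row sum. The series $x_i=x_{i,n}$, $1\le i\le n$, may depend on $n$, and $\Sigma$ is its covariance matrix. Constants $C$ depend only on the constants in the assumptions, and never on $n$, $i$, $j$ or $b$.

\begin{assu}[Uniform positive definiteness]\label{assu_pd}
There is $\kappa>0$ such that $\lambda_{\min}(\Sigma)\ge\kappa$ for every $n$.
\end{assu}

\begin{assu}[Short memory]\label{assu_cov}
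There are $\tau>1$ and $K,M<\infty$ such that, for all $i,k,n$,
\[
|\Cov(x_i,x_k)|\le K(1+|i-k|)^{-\tau},\qquad |\E x_i|\le M.
\]
\end{assu}

\cite{DZ19} describe short memory through the physical dependence measure of \cite{Wu}. Let $x_i=G_{i,n}(\mathcal F_i)$, where $\mathcal F_i=(\ldots,\eta_{i-1},\eta_i)$ and the $\eta_i$ are i.i.d. Let $x_i^{(j)}$ be obtained from $x_i$ by replacing $\eta_{i-j}$ with an independent copy, and put $\delta(j,q)=\sup_{i,n}\|x_i-x_i^{(j)}\|_q$.

\begin{assu}[Physical dependence]\label{assu_phys}
For some $q>2$ and $\tau>2$, we have $\sup_{i,n}\|x_i\|_q<\infty$ and $\delta(j,q)\le Cj^{-\tau}$ for $j\ge1$.
\end{assu}

This implies Assumption \ref{assu_cov} with the same $\tau$ (Lemma \ref{lem_cov}). The setting of \cite{DZ19} is Assumptions \ref{assu_pd} and \ref{assu_phys} with $\tau>5$ and
\begin{equation}\label{eq_b}
b\asymp n^{(1+\epsilon)/\tau},\qquad 0<\epsilon<\tau-1,
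\end{equation}
where $\epsilon$ is small. As their error bounds require, we read their moment condition as uniform in $i$ and $n$, and their condition $b=O(n^{(1+\epsilon)/\tau})$ as \eqref{eq_b}.

\subsection{Decay of the prediction coefficients}

For $1\le i\le n$, projection on $1,x_1,\ldots,x_{i-1}$ gives
\[
x_i=\phi_{i0}+\sum_{j=1}^{i-1}\phi_{ij}x_{i-j}+e_i,
\]
where the errors $e_i$ are centred and uncorrelated. For $1\le b<i$, let $\phi^b_{i0},\ldots,\phi^b_{ib}$ be the coefficients of the projection of $x_i$ on $1,x_{i-1},\ldots,x_{i-b}$. Thus $\phi_{ij}=\phi_{ij}^{i-1}$.

\begin{thm}\label{thm_baxter}
Under Assumptions \ref{assu_pd} and \ref{assu_cov}, for all $1\le b<i\le n$,
\begin{equation}\label{eq_decay}
|\phi_{ij}|\le Cj^{-\tau}\quad(1\le j<i),\qquad |\phi^b_{ij}|\le Cj^{-\tau}\quad(1\le j\le b),
\end{equation}
and
\begin{equation}\label{eq_baxter}
\max_{1\le j\le b}|\phi_{ij}-\phi_{ij}^b|\le Cb^{-\tau},\qquad
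\sum_{j=0}^{b}|\phi_{ij}-\phi_{ij}^b|\le Cb^{1-\tau}.
\end{equation}
\end{thm}

In particular, the partial auto-correlation $\phi_{ij}^j$ is at most $Cj^{-\tau}$ in absolute value.

\subsection{Approximation by an AR process}

Define the AR($b$) process $x_i^*$ by $x_i^*=x_i$ for $i\le b$ and
\[
x_i^*=\phi_{i0}+\sum_{j=1}^b\phi_{ij}x^*_{i-j}+e_i,\qquad i>b.
\]
Let $r_i=\sum_{b<j<i}\phi_{ij}x_{i-j}$ be the part of the predictor that is discarded by keeping $b$ lags.

\begin{thm}\label{thm_ar}
Under Assumptions \ref{assu_pd} and \ref{assu_cov}, there is a constant $b_0$ such that, for $b_0\le b<n$ and every $q\ge1$,
\begin{equation}\label{eq_ar}
\max_i\|r_i\|_q+\max_i\|x_i-x_i^*\|_q\le Cb^{1-\tau}\max_i\|x_i\|_q .
\end{equation}
Moreover, $\max_i|x_i-x_i^*|\le C\max_i|r_i|$ along every sample path.
\end{thm}

\begin{rem}
Theorem 2.5 of \cite{DZ19} asserts that $|\phi_{ij}|\le Cj^{-(\tau-1)/(1+\epsilon)}$ and that
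\[
\max_{1\le j\le b}|\phi_{ij}-\phi^b_{ij}|\le Cn^{-1+(3+2\epsilon)/\tau},\qquad
|\phi_{i0}-\phi^b_{i0}|\le Cn^{-1+(3.5+2.5\epsilon)/\tau}.
\]
Their Proposition 2.6 asserts that $r_i=O_{\mathbb P}(n^{-1+(2+\epsilon)/\tau})$ uniformly in $i$. All of these follow from Theorems \ref{thm_baxter} and \ref{thm_ar}, because under \eqref{eq_b}
\begin{equation}\label{eq_rate}
b^{1-\tau}\asymp n^{-1-\epsilon+(1+\epsilon)/\tau}\le n^{-1+(2+\epsilon)/\tau}.
\end{equation}
We also recover Theorems 2.4 and 2.5 of \cite{DZ23}. There the coefficient bound is $((1+\log j)/j)^{\tau-1}$, and the $\mathcal L^2$ approximation error is $(\log b)^{\tau-1}b^{3/2-\tau}$.
\end{rem}

The last result concerns the maximum over time, which is the form printed in Theorem 2.7 of \cite{DZ19}.

\begin{thm}\label{thm_max}
Under Assumptions \ref{assu_pd} and \ref{assu_phys}, for $b_0\le b<n$,
\begin{equation}\label{eq_max}
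\E\max_i|x_i-x_i^*|\le Cb^{-\tau}(b+n^{1/q}).
\end{equation}
For $b$ as in \eqref{eq_b}, the bound
\begin{equation}\label{eq_printed}
\max_i|x_i-x_i^*|=O_{\mathbb P}(n^{-1+(2+\epsilon)/\tau})
\end{equation}
holds for every series satisfying these assumptions if and only if $1/q\le\epsilon+(2+\epsilon)/\tau$.
\end{thm}

\section{Two auxiliary lemmas}\label{sec_lemmas}

The first lemma is the heart of the proof.

\begin{lem}\label{lem_inverse}
Let $\tau>1$. Let $\Gamma$ be a symmetric matrix, indexed by a finite set of integers, with $\lambda_{\min}(\Gamma)\ge\kappa>0$ and $|\Gamma_{jk}|\le K(1+|j-k|)^{-\tau}$. Then, for some $L\ge1$ that depends only on $\tau$ and $K/\kappa$,
\[
|(\Gamma^{-1})_{lm}|\le\frac2\kappa\Big(1+\frac{|l-m|}{L}\Big)^{-\tau}\qquad\text{for all }l,m.
\]
\end{lem}

\begin{proof}
Put $p=\tau/2$, $s=\min(p,1)$ and $c=\max(p,1)$. If $y,z\ge1$ and $|y-z|\le h$, then
\begin{equation}\label{eq_ratio}
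|(y/z)^p-1|\le c\,(1+h)^pz^{-s}.
\end{equation}
Indeed, for $p\le1$ we have $|y^p-z^p|\le h^p$, and for $p>1$ the mean value theorem bounds the left side by $p(1+h)^{p-1}h/z$. Define two sequences on $\mathbb Z$ by
\[
f_t=c\,(L+|t|)^{-s},\qquad g_t=(1+|t|)^{-p}.
\]
Since $p\ge s>1/2$, both are square summable, and $|f|\to0$ as $L\to\infty$. Choose $L\ge1$ so that $K(2|f||g|+|f|^2)\le\kappa/2$.

Fix $l$ and $m$. Let $W=\operatorname{diag}(w_k)$ with $w_k$ as in \eqref{eq_weight}, and let $H=W\Gamma W^{-1}-\Gamma$. Then $H_{jk}=\Gamma_{jk}(\alpha\beta-1)$, where
\[
\alpha=\Big(\frac{L+|j-m|}{L+|k-m|}\Big)^p,\qquad
\beta=\Big(\frac{L+|k-l|}{L+|j-l|}\Big)^p .
\]
By \eqref{eq_ratio} with $h=|j-k|$, we have $|\alpha-1|\le f_{k-m}/g_{j-k}$ and $|\beta-1|\le f_{j-l}/g_{j-k}$. Since $|\Gamma_{jk}|\le Kg_{j-k}^2$ and $\alpha\beta-1=(\alpha-1)+(\beta-1)+(\alpha-1)(\beta-1)$,
\[
|H_{jk}|\le K\,(g_{j-k}f_{k-m}+g_{j-k}f_{j-l}+f_{k-m}f_{j-l}).
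\]
Summed in square over $(j,k)\in\mathbb Z^2$, the three products give $|f|^2|g|^2$, $|f|^2|g|^2$ and $|f|^4$. Hence $\|H\|\le\|H\|_F\le\kappa/2$, and so $|(\Gamma+H)v|\ge\kappa|v|/2$ for every vector $v$. Therefore
\[
\frac{w_l}{w_m}\,|(\Gamma^{-1})_{lm}|\le\|W\Gamma^{-1}W^{-1}\|=\|(\Gamma+H)^{-1}\|\le\frac2\kappa .
\]
Finally, $w_l/w_m=(1+|l-m|/L)^{\tau}$.
\end{proof}

The second lemma is a standard use of the projections of \cite{Wu}. It serves only to translate the hypotheses.

\begin{lem}\label{lem_cov}
Assumption \ref{assu_phys} implies Assumption \ref{assu_cov}.
\end{lem}

\begin{proof}
The moment bound controls the means and $\delta(0,q)$, so $\delta(j,q)\le C(1+j)^{-\tau}$ for all $j\ge0$. Let $P_m=\E(\cdot\mid\mathcal F_m)-\E(\cdot\mid\mathcal F_{m-1})$. These projections are mutually orthogonal, and $x_i-\E x_i=\sum_{j\ge0}P_{i-j}x_i$. Also $P_{i-j}x_i=\E(x_i-x_i^{(j)}\mid\mathcal F_{i-j})$ has $\mathcal L^2$ norm at most $\delta(j,q)$. For $h\ge0$ we get
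\[
|\Cov(x_i,x_{i+h})|\le\sum_{j\ge0}\delta(j,q)\,\delta(j+h,q)\le C(1+h)^{-\tau}.\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{sec_proofs}

Lemma \ref{lem_inverse} applies, with the same constants, to the covariance matrix of any stretch of consecutive observations. In particular, these matrices and their inverses have absolute row and column sums at most $C$.

\begin{proof}[Proof of Theorem \ref{thm_baxter}]
Let $\Gamma$ be the covariance matrix of $(x_i,x_{i-1},\ldots,x_{i-b})$, indexed by $0,\ldots,b$. The error of the prediction from $b$ lags is uncorrelated with $x_{i-1},\ldots,x_{i-b}$, and its variance $\sigma^2$ is at most $\operatorname{Var}x_i\le K$. Thus
\[
\Gamma\,(1,-\phi^b_{i1},\ldots,-\phi^b_{ib})^\top=(\sigma^2,0,\ldots,0)^\top .
\]
So $\phi^b_{ij}=-\sigma^2(\Gamma^{-1})_{j0}$, and Lemma \ref{lem_inverse} gives $|\phi_{ij}^b|\le(2K/\kappa)(1+j/L)^{-\tau}$. Taking $b=i-1$ as well, we obtain \eqref{eq_decay}.

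Next, following \cite{Baxter}, subtract the Yule--Walker equations of the two predictors:
\[
\sum_{j=1}^b\Cov(x_{i-l},x_{i-j})\,(\phi^b_{ij}-\phi_{ij})=\sum_{b<j<i}\Cov(x_{i-l},x_{i-j})\,\phi_{ij},\qquad 1\le l\le b.
\]
The matrix on the right and the inverse of the matrix on the left have bounded absolute row and column sums. Hence
\[
\max_{1\le j\le b}|\phi^b_{ij}-\phi_{ij}|\le C\max_{b<j<i}|\phi_{ij}|\le Cb^{-\tau},\qquad
\sum_{j=1}^b|\phi^b_{ij}-\phi_{ij}|\le C\sum_{b<j<i}|\phi_{ij}|\le Cb^{1-\tau}.
\]
Both predictors have mean $\E x_i$, so
\[
\phi_{i0}-\phi_{i0}^b=\sum_{j=1}^b(\phi^b_{ij}-\phi_{ij})\,\E x_{i-j}-\sum_{b<j<i}\phi_{ij}\,\E x_{i-j}.
\]
This is at most $Cb^{1-\tau}$ in absolute value, which completes \eqref{eq_baxter}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ar}]
Let $A$ be the $n\times n$ unit lower triangular matrix with $A_{i,i-j}=-\phi_{ij}$ for $1\le j<i$. Let $R$ have entries $R_{i,i-j}=\phi_{ij}$ for $b<j<i$ and zeros elsewhere. By \eqref{eq_decay}, $\|A^\top\|_\infty\le C$ and $\|R\|_\infty\le Cb^{1-\tau}$. In vector notation, $r=Rx$, and both $Ax$ and $(A+R)x^*$ equal $(\phi_{i0}+e_i)_{i\le n}$. Therefore
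\begin{equation}\label{eq_error}
(A+R)(x-x^*)=Rx=r.
\end{equation}

The $e_i$ are uncorrelated, so $D=A\Sigma A^\top$ is diagonal; this is the modified Cholesky decomposition \citep{Pourahmadi}. Each row of $A$ has length at least one, so $D_{ii}\ge\kappa$. The identity $A^{-1}=\Sigma A^\top D^{-1}$ now gives $\|A^{-1}\|_\infty\le C$. Choose $b_0$ so that $\|A^{-1}\|_\infty\|R\|_\infty\le1/2$ for $b\ge b_0$. Then $\|(A+R)^{-1}\|_\infty\le2\|A^{-1}\|_\infty\le C$.

By \eqref{eq_error}, each $x_i-x_i^*$ is a linear combination of the $r_k$, with deterministic coefficients of absolute sum at most $C$. This proves the pathwise bound. With Minkowski's inequality and $\|r_k\|_q\le\|R\|_\infty\max_i\|x_i\|_q$, it also proves \eqref{eq_ar}.
\end{proof}

\section{Further remarks on the maximal error}\label{sec_max}

It remains to prove Theorem \ref{thm_max}. We use the inequality of \cite{Rosenthal}: for independent centred variables $Y_k$ and $\nu\ge2$,
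\[
\E\Big|\sum_kY_k\Big|^\nu\le C_\nu\Big\{\Big(\sum_k\E Y_k^2\Big)^{\nu/2}+\sum_k\E|Y_k|^\nu\Big\}.
\]
The reduction to independent variables below is a familiar device; see \cite{LXW}.

\begin{lem}\label{lem_blocks}
Suppose Assumption \ref{assu_phys} holds, and let $B\ge n^{1/q}$ be an integer. Cut $\{1,\ldots,n\}$ into consecutive blocks $J$ of length $B$, the last one possibly shorter. Then $\E\max_J\sum_{k\in J}|x_k|\le CB$.
\end{lem}

\begin{proof}
We first prove the same bound for independent $Z_k\ge0$ with $\E Z_k^q\le1$. Put $Z_k'=Z_k\mathbf 1(Z_k\le B)$. Then
\[
\E\sum_{k\le n}(Z_k-Z_k')\le nB^{1-q}\le B,\qquad \sum_{k\in J}\E Z_k'\le B.
\]
Since $\E(Z_k')^2\le1$ and $\E(Z_k')^{2q}\le B^q$, Rosenthal's inequality gives
\[
\E\Big|\sum_{k\in J}(Z_k'-\E Z_k')\Big|^{2q}\le CB^{q+1}.
\]
There are at most $2B^{q-1}$ blocks, so the largest of these centred sums has $\mathcal L^{2q}$ norm at most $CB$. Hence $\E\max_J\sum_{k\in J}Z_k\le CB$.

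In general, martingale convergence gives $x_k=\E x_k+\sum_{m\ge0}\Delta_{k,m}$, where
\[
\Delta_{k,m}=\E(x_k\mid\eta_{k-m},\ldots,\eta_k)-\E(x_k\mid\eta_{k-m+1},\ldots,\eta_k)
=\E(x_k-x_k^{(m)}\mid\eta_{k-m},\ldots,\eta_k).
\]
Thus $\|\Delta_{k,m}\|_q\le\delta(m,q)$. For fixed $m$, these variables are independent when $k$ runs through one residue class modulo $m+1$. Apply the first part to each class, with $Z_k=0$ outside it. Since $\tau>2$,
\[
\E\max_J\sum_{k\in J}|x_k|\le MB+CB\sum_{m\ge0}(m+1)\,\delta(m,q)\le CB.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_max}]
Take $B=\max(b,\lceil n^{1/q}\rceil)$ and $S=\max_J\sum_{k\in J}|x_k|$. For $t=0,1,\ldots$, the lags $j\in(b+tB,\,b+(t+1)B]$ exceed $(t+1)b$, and the corresponding times $i-j$ meet at most two blocks. By \eqref{eq_decay},
\[
\max_i|r_i|\le CS\sum_{t\ge0}((t+1)b)^{-\tau}\le Cb^{-\tau}S.
\]
Lemma \ref{lem_blocks} and the pathwise bound in Theorem \ref{thm_ar} give \eqref{eq_max}. Under \eqref{eq_b} we have $b^{-\tau}n^{1/q}\asymp n^{1/q-1-\epsilon}$. Together with \eqref{eq_rate}, this proves \eqref{eq_printed} when $1/q\le\epsilon+(2+\epsilon)/\tau$.

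Suppose that this inequality fails, and choose $\gamma>q$ with $1/\gamma>\epsilon+(2+\epsilon)/\tau$. Let the $\eta_i$ be symmetric with variance one, and with $\mathbb P(|\eta_i|>t)=c_0t^{-\gamma}$ for large $t$, where $c_0>0$. Put $\theta=(b+1)^{-\tau}\le1/2$ and define
\[
x_i=\eta_i+\theta x_{i-b-1}\quad(1\le i\le n),\qquad x_i=0\quad(i\le0).
\]
Then $\|x_i\|_q\le2\|\eta_1\|_q$. Replacing $\eta_{i-j}$ with $j\ge1$ changes $x_i$ only if $j=k(b+1)$ for some $k\ge1$. In that case the change has $\mathcal L^q$ norm at most $2\|\eta_1\|_q\theta^k\le2\|\eta_1\|_qj^{-\tau}$, because $(b+1)^k\ge k(b+1)$. So Assumption \ref{assu_phys} holds. The matrix taking $(x_i)_{i\le n}$ to $(\eta_i)_{i\le n}$ has norm at most $2$, so Assumption \ref{assu_pd} holds with $\kappa=1/4$.

For this series $e_i=\eta_i$, and the only non-zero prediction coefficients are $\phi_{i,b+1}=\theta$ for $i>b+1$. Hence $x_i^*=\eta_i$ for all $i$, and
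\[
\max_i|x_i-x_i^*|=\theta\max_{1\le k<n-b}|x_k|\ge\frac\theta2\max_{1\le k<n-b}|\eta_k|.
\]
The last maximum exceeds $n^{1/\gamma}$ with probability tending to $1-\exp(-c_0)>0$. Since $\theta n^{1/\gamma}\asymp n^{1/\gamma-1-\epsilon}$ is of larger order than $n^{-1+(2+\epsilon)/\tau}$, the bound \eqref{eq_printed} fails.
\end{proof}

\begin{rem}
The counterexample covers $\tau=10$, $q=3$ and $\epsilon=0.01$, which are admissible in \cite{DZ19}. It also has $\phi_{i,b+1}=(b+1)^{-\tau}$, so the exponent in \eqref{eq_decay} cannot be increased.
\end{rem}

\end{document}
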